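\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}

\newcommand{\df}{\partial}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aug}{\operatorname{Aug}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Augmentations, Rulings, and Walks on Flags]{Augmentations and
Rulings of Legendrian Knots via Walks on Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short linear-algebra proof of the Ng--Sabloff
  correspondence between augmentations and rulings of a Legendrian
  knot, by viewing an augmentation as a walk on the flags of one fixed
  acyclic complex.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A front of a Legendrian knot in $\rr^3$ carries two well-studied
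finite sets: the augmentations of its contact homology DGA \cite{Ch},
and its rulings \cite{CP,Fu}. By work of Fuchs \cite{Fu},
Fuchs--Ishkhanov \cite{FI}, and Sabloff \cite{S}, one set is empty
exactly when the other is. Ng and Sabloff \cite{NS} made this
quantitative. For a plat, they gave a map from augmentations to rulings
and a formula for the size of each fiber. Their proof follows an
augmentation through the stable tame isomorphisms of Sabloff's dipped
diagrams, with rules that depend on the configuration of the ruling at
each crossing.

Later proofs use triangular chain complexes. Fuchs and Rutherford
\cite[\S4.2]{FR} read a ruling off an augmentation by means of
Barannikov's normal form \cite{B}. Henry and Rutherford \cite{HR}
counted augmentations over all finite fields by moving handleslides
between two standard forms of a Morse complex sequence \cite{He}. The
argument closest to ours is that of Su \cite{Su}, who extended this
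count to tangles by combining bordered DGAs, Barannikov's theorem, and
an analysis of the augmentation varieties of elementary tangles. These
counts are normalized by a dimension; for the normalization of
\cite{NS}, Henry and Rutherford refer back to \cite[Lemma~5]{NS}.

In this paper, we prove the theorem of \cite{NS} directly from the
definitions. We keep one complex fixed and let a flag in it move. The
possible moves at a crossing do not depend on a basis, so no
handleslides or corrections have to be carried along the diagram. At a
crossing of degree $0$ the moves are also reversible, so the nine
configurations of switches, departures, and returns reduce to one
fact: of three mutually adjacent flags, exactly one is interlaced
(Lemma~\ref{lem:step}). We use no auxiliary diagram or DGA, no
invariance theorem, and no normal form theorem. Finally, matching each
departure with a return gives the exponent in all gradings at once
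(Lemma~\ref{lem:sign}).

Several ingredients are borrowed. The half-disks of
Lemma~\ref{lem:walk} are those of \cite{He,Si}. The type of a flag is
Barannikov's pairing, and its link with normal switches goes back to
\cite{B,CP}. Flags appear in \cite{STZ} for positive braids and in
\cite{Ha} for chain complexes. Counting walks one step at a time is the
idea behind the Deodhar decomposition, which is compared with rulings
for braid closures in \cite{ACHLLW}. Lemma~\ref{lem:sign} is
\cite[Lemma~5]{NS}, and our proof replaces the signed interlacing
number used there by an argument with two ruling disks at a time.

\section{Main Results}
\label{sec:results}

We first fix notation. Let $K$ be a Legendrian knot in
$(\rr^3, dz-y\,dx)$ with a front $D$ in \textbf{plat position}: the $c$
left cusps lie on one vertical line, the $c$ right cusps lie on
another, and the crossings $q_1,\dots,q_n$ have increasing $x$
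coordinates. Between the left and right cusps, draw vertical lines
$\ell_0,\dots,\ell_n$, with $q_j$ between $\ell_{j-1}$ and $\ell_j$.
Number the points of $D$ on each line $1,\dots,2c$ from the top. When
$q_j$ is under discussion, $k$ and $k+1$ always denote the two
positions that it exchanges.

Fix an integer $\rho\geq 0$ dividing $2r(K)$, where $r(K)$ is the
rotation number. \emph{All degrees are taken in $\zz/\rho$}, with
$\zz/0=\zz$. Choose a \textbf{Maslov potential}, that is, a labeling of
the strands by $\zz/\rho$ in which the upper strand at each cusp
exceeds the lower by $1$. Let $\mu_j(a)$ be its value at the point $a$
of $\ell_j$. Right cusps have degree $1$, and
\begin{equation} \label{eq:deg}
  |q_j| = \mu_{j-1}(k)-\mu_{j-1}(k+1) = \mu_j(k+1)-\mu_j(k).
\end{equation}

The \textbf{contact homology DGA} $(\alg,\df)$ is freely generated over
$\zz/2$ by the crossings and right cusps. For a plat, its differential
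has the following standard description \cite[\S2.3]{Ng},
\cite[\S2.2]{S}. A \textbf{disk} for a generator $q$ is the region
between two paths in $D$ that run rightwards from a common left cusp to
$q$ and meet only at their ends. A path may turn a corner at a
crossing, provided that the region covers just one quadrant there. Then
$\df q$ is the sum over these disks of the product of their corners
other than $q$, plus $1$ if $q$ is a right cusp. A
\textbf{$\pmb{\rho}$-graded augmentation} is a unital algebra map
$\eps\colon\alg\to\zz/2$ that vanishes on generators of nonzero degree
and satisfies $\eps\circ\df=0$.

We record a ruling by the way it pairs the points of each line, as in
\cite[Definition~2.1]{HR}. A \textbf{pairing} is a partition of
$\{1,\dots,2c\}$ into pairs. The \textbf{standard} pairing consists of
the pairs $\{2i-1,2i\}$. Two pairs $\{a,a'\}$ and $\{b,b'\}$ are
\textbf{interlaced} if they alternate, as in $a<b<a'<b'$. Suppose that
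a pairing $\pi$ puts $k$ and $k+1$ in different pairs. Call $\pi$
interlaced at $q_j$ if these two pairs are interlaced, and let $\pi^*$
be the result of exchanging $k$ and $k+1$. Exactly one of $\pi,\pi^*$
is interlaced at $q_j$. The \textbf{steps} from $\pi$ at $q_j$ are:
\begin{itemize}
\item a \textbf{return} $\pi\to\pi^*$, if $\pi$ is interlaced at $q_j$;
\item a \textbf{departure} $\pi\to\pi^*$, if it is not;
\item a \textbf{switch} $\pi\to\pi$, if it is not and $|q_j|=0$.
\end{itemize}
There are no steps from a pairing that contains $\{k,k+1\}$. Unlike
\cite{NS}, we allow departures and returns to have any degree. A
\textbf{$\pmb{\rho}$-graded ruling} $R$ is a sequence of pairings
$\pi_0,\dots,\pi_n$ in which $\pi_0$ and $\pi_n$ are standard and each
$\pi_{j-1}\to\pi_j$ is a step at $q_j$. Following a pair from left to
right traces out the two \textbf{ruling paths} that bound a
\textbf{ruling disk}. Let $s(R)$ be the number of switches, and put
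$\theta(R)=c-s(R)$.

Finally, suppose that $\rho$ is zero or odd, and define
$\eta\colon\zz/\rho\to\{\pm1\}$ as follows. If $\rho=0$, then
$\eta(t)=(-1)^t$ for $t\geq0$ and $\eta(t)=(-1)^{t+1}$ for $t<0$. If
$\rho$ is odd, then $\eta(t)=(-1)^t$ for $0\leq t<\rho$. The shifted
Euler characteristic of \cite{NS} is the sum of $\eta$ over the degrees
of the generators:
\[
  \chi^*_\rho(\alg) = c\,\eta(1)+\sum_{j=1}^n \eta(|q_j|).
\]

\begin{thm}[Ng--Sabloff] \label{thm}
  Let $D$ be a plat front of a Legendrian knot $K$, and let
  $\rho\,|\,2r(K)$ be zero or odd. There is a map from the
  $\rho$-graded augmentations of $(\alg,\df)$ onto the $\rho$-graded
  rulings of $D$ whose fiber over $R$ has exactly
  $2^{(\theta(R)+\chi^*_\rho(\alg))/2}$ elements.
\end{thm}

The map constructed below is explicit and involves no
choices.\footnote{It is defined independently of the algorithm of
  \cite{S} used in \cite{NS}. We neither need nor claim that the two
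  maps agree on each augmentation.} Summing over its fibers computes
the normalized augmentation number $\Aug_\rho(K)$, which by definition
is $2^{-\chi^*_\rho(\alg)/2}$ times the number of $\rho$-graded
augmentations.

\begin{cor} \label{cor}
  Under the same hypotheses, $\Aug_\rho(K)=\sum_R 2^{\theta(R)/2}$,
  where $R$ runs over the $\rho$-graded rulings of $D$.
\end{cor}

\section{Proofs}
\label{sec:proofs}

We will identify augmentations with walks on flags, count the walks
that lie over a ruling, and then rewrite the count in terms of
$\theta$ and $\chi^*_\rho$. Only the last step requires $\rho$ to be
zero or odd.

Let $V$ be the graded vector space over $\zz/2$ with basis
$v_1,\dots,v_{2c}$, where $v_a$ has degree $\mu_0(a)$. Give it the
degree $1$ differential
\[
  \delta v_{2i}=v_{2i-1}, \qquad \delta v_{2i-1}=0.
\]
A \textbf{basis over $\ell_j$} is an ordered basis $e_1,\dots,e_{2c}$
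of $V$ with $e_a$ homogeneous of degree $\mu_j(a)$. The subspaces
$F_a=\langle e_1,\dots,e_a\rangle$ then form a \textbf{flag over
$\ell_j$}, and we call $e$ a basis for $F$. The flag is
\textbf{invariant} if $\delta F_a\subset F_a$ for all $a$.

We say that $F$ has \textbf{type} $\pi$ if it has a basis over $\ell_j$
with $\delta e_{a'}=e_a$, and hence $\delta e_a=0$, for every pair
$a<a'$ of $\pi$. Such a basis is called \textbf{normal}. A flag that
has a type is invariant. Its type is unique, since for $a<b$ a normal
basis shows that
\[
  \dim(F_a+\delta F_b)-a
  = \#\{\text{pairs of $\pi$ contained in } \{a+1,\dots,b\}\},
\]
and these numbers determine $\pi$.

A \textbf{successor} of a flag $F$ over $\ell_{j-1}$ is a flag over
$\ell_j$ that differs from $F$ in the $k$th subspace and in no other.
Let $e$ be \emph{any} basis for $F$ over $\ell_{j-1}$. The plane
$F_{k+1}/F_{k-1}$ contains three lines, spanned by $e_k$, $e_{k+1}$,
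and $e_{k+1}+e_k$, and the third is graded only if $|q_j|=0$. So the
successors of $F$, each listed once, are given by the replacements
\begin{equation} \label{eq:move}
  (e_k,\,e_{k+1}) \longmapsto (e_{k+1}+x\,e_k,\; e_k),
  \qquad x\in\zz/2,\quad x=0 \text{ if } |q_j|\neq 0.
\end{equation}

A \textbf{walk} is a sequence of flags $F^0,\dots,F^n$ over
$\ell_0,\dots,\ell_n$ such that $F^0$ is the flag of the basis $v$,
each later $F^j$ is an invariant successor of $F^{j-1}$, and $F^n$ has
standard type.

\begin{lem} \label{lem:walk}
  Starting from $v$ and applying \eqref{eq:move} with $x=\eps(q_j)$ for
  $j=1,\dots,n$ defines a map from $\rho$-graded augmentations onto
  walks. It is bijective if $\rho\neq1$, and $2^c$-to-one if $\rho=1$.
\end{lem}

\begin{proof}
  Right cusps do not occur in the differential of any generator. So
  the values of an augmentation on them are arbitrary if $\rho=1$, and
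  they are zero otherwise. By \eqref{eq:move}, the assignments
  $\eps\colon\{q_1,\dots,q_n\}\to\zz/2$ supported in degree $0$
  correspond bijectively to the sequences of successors starting at
  $F^0$. We must show that $\eps\circ\df=0$ exactly when the sequence
  is a walk.

  Define \textbf{half-disks} in the same way as disks, except that the
  two paths end at points $a<b$ of $\ell_j$. Let $M_j(a,b)$ be the sum,
  over half-disks with these ends, of the product of the values of
  $\eps$ at the corners. Put $M_j(a,b)=0$ for $a\geq b$. Then $M_0$ is
  the matrix of $\delta$ in the basis $v$, and $\eps\circ\df=0$ says
  that
  \begin{equation} \label{eq:aug}
    M_{j-1}(k,k+1)=0 \text{ at each } q_j, \qquad
    M_n(2i-1,2i)=1 \text{ for each } i.
  \end{equation}

  Write $M=M_{j-1}$ and $x=\eps(q_j)$. A path that reaches $q_j$ can go
  straight through it. It can turn a corner only if it is an upper path
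  in position $k+1$ or a lower path in position $k$. Hence, for $a<k$
  and $b>k+1$,
  \begin{align*}
    M_j(a,k)&=M(a,k+1)+xM(a,k), & M_j(a,k+1)&=M(a,k),\\
    M_j(k+1,b)&=M(k,b)+xM(k+1,b), & M_j(k,b)&=M(k+1,b),
  \end{align*}
  while $M_j(k,k+1)=0$ and the other entries are unchanged.

  Suppose that $M$ is the matrix of $\delta$ in the basis $e$ reached
  over $\ell_{j-1}$. Modulo $F^{j-1}_{k-1}$ we have
  $\delta(e_{k+1}+xe_k)\equiv M(k,k+1)\,e_k$, so $F^j$ is invariant
  exactly when $M(k,k+1)=0$. In that case the formulas above are those
  for the change of basis \eqref{eq:move}, so $M_j$ is the matrix of
  $\delta$ in the new basis. By induction, the first condition in
  \eqref{eq:aug} holds exactly when every $F^j$ is invariant.

  Assume that it holds, and let $e$ be the basis reached over $\ell_n$.
  The second condition says that
  $\delta F^n_{2i}\not\subset F^n_{2i-2}$ for all $i$. This is true if
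  $F^n$ has standard type. Conversely, if it is true, then
  $\delta e_2,e_2,\delta e_4,e_4,\dots,\delta e_{2c},e_{2c}$ is a
  normal basis for $F^n$ of standard type.
\end{proof}

The next lemma shows that walks lie over rulings.

\begin{lem} \label{lem:step}
  Let $F$ be a flag over $\ell_{j-1}$ of type $\pi$. Every invariant
  successor of $F$ has a type $\pi'$, and $\pi\to\pi'$ is a step at
  $q_j$. Each step from $\pi$ arises from exactly one successor, except
  that a return of degree $0$ arises from exactly two.
\end{lem}

\begin{proof}
  Take a normal basis $e$ for $F$. If $\pi$ pairs $k$ with $k+1$, then
  $\delta(e_{k+1}+xe_k)=e_k$, so there are no invariant successors, and
  there are no steps either. Otherwise, exchanging $e_k$ and $e_{k+1}$
  gives a normal basis of type $\pi^*$ for a successor $F'$. If
  $|q_j|\neq0$, then $F'$ is the only successor and $\pi\to\pi^*$ is
  the only step.

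  Now let $|q_j|=0$, so that $\mu_{j-1}=\mu_j$, and let $F''$ be the
  second successor. Each of $F,F',F''$ is a successor of the other two.
  Exactly one of $F,F'$ has a type that is interlaced at $q_j$; call
  this flag $G$ and its type $\sigma$. We claim that \emph{the other
  two flags both have type $\sigma^*$}.

  Let $g$ be a normal basis for $G$. Write the pairs containing $k$ and
  $k+1$ as $\{a,a'\}$ and $\{b,b'\}$ with $a<b<a'<b'$, so that
  $\delta g_{a'}=g_a$ and $\delta g_{b'}=g_b$. If $(k,k+1)=(b,a')$, add
  $g_b$ to $g_{a'}$. Otherwise $(k,k+1)$ is $(a,b)$ or $(a',b')$; add
  $g_a$ to $g_b$ and $g_{a'}$ to $g_{b'}$. Since $|q_j|=0$ and $\delta$
  is homogeneous, we have only added earlier vectors to later vectors
  of the same degree. The formulas for $\delta$ still hold. So $G$ has
  a second normal basis, with $(g_k,\,g_{k+1}+g_k)$ in place of
  $(g_k,\,g_{k+1})$. Exchanging the $k$th and $(k+1)$st vectors in each
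  of the two bases gives normal bases of type $\sigma^*$ for the two
  successors of $G$. This proves the claim.

  If $G=F$, then $F'$ and $F''$ both give the return. If $G=F'$, then
  $F'$ gives the departure and $F''$ gives the switch.
\end{proof}

We can now define the map of Theorem~\ref{thm}. The flag $F^0$ has
standard type. By Lemma~\ref{lem:step} and induction, every flag in a
walk has a type, and these types form a $\rho$-graded ruling. Send an
augmentation to the ruling of its walk.

Conversely, fix a $\rho$-graded ruling $R$ with $r$ returns of degree
$0$, and build a walk with the types of $R$ one flag at a time. By
Lemma~\ref{lem:step}, there are two choices at each of these $r$
returns and one choice at every other crossing. By
Lemma~\ref{lem:walk}, therefore,
\begin{equation} \label{eq:count}
  \#\{\text{augmentations sent to } R\} =
  \begin{cases} 2^{r} & \text{if } \rho\neq1,\\
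                2^{r+c} & \text{if } \rho=1. \end{cases}
\end{equation}

For example, the standard plat trefoil has $c=2$ and three crossings of
degree $0$, all with $k=2$. Only $F_2$ moves, and $F_2/F_1$ is spanned
by $v_2$, $v_3$, or $v_2+v_3$. The interlaced flag is the one given by
$v_3$. So for $\rho=0$, the augmentations are the five three-step walks
on a triangle that start at $v_2$ and do not end at $v_3$. One of them
avoids $v_3$, two visit it at the first step, and two visit it at the
second. These are the fibers over the three rulings.

It remains to compute $r$.

\begin{lem} \label{lem:sign}
  Let $\rho$ be zero or odd. If a $\rho$-graded ruling $R$ has $r$
  returns of degree $0$, then $\sum_{j=1}^n\eta(|q_j|)=s(R)+2r$.
\end{lem}

\begin{proof}
  The definition of $\eta$ gives $\eta(0)=1$ and
  \[
    \eta(-1-t)=\eta(t) \text{ for all } t, \qquad
    \eta(-t)=-\eta(t) \text{ for } t\neq0.
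  \]
  In particular, each switch contributes $1$ to the sum.

  Every other crossing involves two distinct ruling disks. Fix two such
  disks. They are not interlaced on $\ell_0$ or $\ell_n$, so the
  departures and returns between them alternate, beginning with a
  departure and ending with a return. Match each departure $q$ with the
  next return $q'$ of the same two disks.

  The Maslov potential is constant along ruling paths, because switches
  have degree $0$. Between $q$ and $q'$, the four paths keep their
  vertical order and are interlaced. From the top, their potentials
  thus have the form
  \[
    m,\quad m+t,\quad m-1,\quad m+t-1.
  \]
  The successive differences are $t$, $-1-t$, $t$, and $\eta$ takes the
  same value on all three. By \eqref{eq:deg}, both $|q|$ and $-|q'|$
  are among these differences. Hence
  \[
    \eta(|q|)+\eta(|q'|)=\eta(-|q'|)+\eta(|q'|),
  \]
  which is $2$ if $|q'|=0$ and is $0$ otherwise. Summing over the
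  matched crossings proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
  By Lemma~\ref{lem:sign},
  \[
    \theta(R)+\chi^*_\rho(\alg)=2r+c\,\bigl(1+\eta(1)\bigr).
  \]
  We have $\eta(1)=-1$ if $\rho\neq1$, and $\eta(1)=1$ if $\rho=1$. In
  both cases, half of the right side is the exponent in
  \eqref{eq:count}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHLLW} J.~Asplund, O.~Capovilla-Searle, J.~Hughes,
  C.~Leverson, W.~Li, and A.~Wu, \emph{Decompositions of augmentation
  varieties via weaves and rulings}, arXiv:2508.20226.

\bibitem{B} S.~A. Barannikov, \emph{The framed Morse complex and its
  invariants}, Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem{Ch} Yu.~Chekanov, \emph{Differential algebra of Legendrian
  links}, Invent. Math. \textbf{150} (2002), 441--483.

\bibitem{CP} Yu.~Chekanov and P.~Pushkar, \emph{Combinatorics of fronts
  of Legendrian links and the Arnol'd 4-conjectures}, Russian Math.
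  Surveys \textbf{60} (2005), 95--149.

\bibitem{Fu} D.~Fuchs, \emph{Chekanov--Eliashberg invariant of
  Legendrian knots: existence of augmentations}, J. Geom. Phys.
  \textbf{47} (2003), 43--65.

\bibitem{FI} D.~Fuchs and T.~Ishkhanov, \emph{Invariants of Legendrian
  knots and decompositions of front diagrams}, Mosc. Math. J.
  \textbf{4} (2004), 707--717.

\bibitem{FR} D.~Fuchs and D.~Rutherford, \emph{Generating families and
  Legendrian contact homology in the standard contact space}, J. Topol.
  \textbf{4} (2011), 190--226.

\bibitem{Ha} F.~Haiden, \emph{Flags and tangles}, arXiv:1910.04182.

\bibitem{He} M.~B. Henry, \emph{Connections between Floer-type
  invariants and Morse-type invariants of Legendrian knots}, Pacific J.
  Math. \textbf{249} (2011), 77--133.

\bibitem{HR} M.~B. Henry and D.~Rutherford, \emph{Ruling polynomials
  and augmentations over finite fields}, J. Topol. \textbf{8} (2015),
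  1--37.

\bibitem{Ng} L.~Ng, \emph{Computable Legendrian invariants}, Topology
  \textbf{42} (2003), 55--82.

\bibitem{NS} L.~Ng and J.~Sabloff, \emph{The correspondence between
  augmentations and rulings for Legendrian knots}, Pacific J. Math.
  \textbf{224} (2006), 141--150.

\bibitem{S} J.~Sabloff, \emph{Augmentations and rulings of Legendrian
  knots}, Int. Math. Res. Not. (2005), no.~19, 1157--1180.

\bibitem{STZ} V.~Shende, D.~Treumann, and E.~Zaslow, \emph{Legendrian
  knots and constructible sheaves}, Invent. Math. \textbf{207} (2017),
  1031--1133.

\bibitem{Si} S.~Sivek, \emph{A bordered Chekanov--Eliashberg algebra},
  J. Topol. \textbf{4} (2011), 73--104.

\bibitem{Su} T.~Su, \emph{Ruling polynomials and augmentations for
  Legendrian tangles}, arXiv:1707.04948.

\end{thebibliography}

\end{document}
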